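# INVERTIBILITY IN GROUPOID C\*-ALGEBRAS BEYOND AMENABILITY

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification: 22A22, 46L05, 46L55, 47A53.*

> Let $G$ be an inner exact, locally compact, Hausdorff groupoid with a Haar system, subject to no countability assumption. We prove that the regular representations $\lambda_x$ detect invertibility in $C^*_r(G)$, and that the norm of each element is attained at one of them. We find the necessary and sufficient condition for this to hold in the presence of parameters, and show that it holds for all actions of a second-countable group precisely when the group is exact. We also construct a Hausdorff Lie groupoid for which it fails, and a non-amenable, minimal, principal, étale groupoid for which it holds even in the full C\*-algebra.

## 1. Introduction

A faithful family of representations of a C\*-algebra recognizes an invertible element only if one knows that the inverses of its images are uniformly bounded. This bound is usually the hardest thing to check, so one would like to know when it is automatic. We study this question for the regular representations $\lambda_x$ of a locally compact Hausdorff groupoid $G$.

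Let us say that $G$ has *Exel's property* if, for every $a\in C^*_r(G)$,

$$1+a \text{ is invertible}\iff 1+\lambda_x(a)\text{ is invertible for all }x\in G^{(0)}. \tag{1.1}$$

By a theorem of Roch [20], this amounts to

$$\|a\|=\max_{x\in G^{(0)}}\|\lambda_x(a)\|,\qquad\forall\, a\in C^*_r(G). \tag{1.2}$$

Exel [12, Theorem 2.10] established (1.1) for second-countable, étale, amenable groupoids with compact unit space. Nistor and Prudhon [18] did so for all second-countable amenable groupoids. The strongest earlier result known to us is that of Austin and Zhang [5], which covers σ-compact amenable groupoids. All three rest on the generalized Effros–Hahn theorem of Ionescu and Williams [14], and so on amenability. Some hypothesis is needed: by an example of Voiculescu recorded in [18], the property fails for étale group bundles of the kind introduced by Higson, Lafforgue and Skandalis [13].

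Our main result, Theorem (2.7), dispenses with both amenability and countability. Writing $\|a\|_F=\sup_{x\in F}\|\lambda_x(a)\|$, its only hypothesis is that

$$\|a\|_{\bigcap_i F_i}=\inf_i\|a\|_{F_i} \tag{1.3}$$

for downward directed families of closed invariant sets. This holds for every *inner exact* groupoid. The theorem therefore applies to all amenable groupoids and to all actions of exact groups, such as free groups, countable linear groups and connected Lie groups.

The proof uses Zorn's lemma and Baire's theorem, and no induced representations. It is a variant of the classical argument which places a primitive ideal over a quasi-orbit [11], applied to one element at a time so that no countable base is needed.

The hypothesis is sharp in several senses. By Theorem (3.3), condition (1.3) is *equivalent* to the version of Exel's property with a compact parameter space. By Theorem (3.4), for σ-compact groupoids whose orbit closures are minimal, Exel's property is equivalent to inner exactness. By Theorem (4.2), all actions of a groupoid have Exel's property if and only if all of them are inner exact, and for groups this characterizes exactness (4.3). In the same vein, the theorem of Lindner and Seidel on limit operators [17], extended to exact groups by Špakula and Willett [22], is false for every non-exact countable group (4.4).

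Two constructions complete the picture. Carvalho, Nistor and Qiao [8, Section 3] left open whether every Lie groupoid has Exel's property. Theorem (5.3) gives a counterexample which is Hausdorff and source-connected, and has a closed manifold as unit space.

Finally, Exel's theorem was stated for the full algebra $C^*(G)$. In that form we obtain it for inner exact groupoids with $C^*(G)=C^*_r(G)$. Anantharaman-Delaroche [2], [3, Introduction] has asked whether such groupoids must be amenable. Theorem (6.4) shows that they need not be.

Some questions remain. We have no intrinsic description of Exel's property for an arbitrary single groupoid, one obstacle being that it does not pass to closed invariant subsets. We also do not know whether it can fail for a Hausdorff *étale* Lie groupoid.

## 2. Sufficiency of the regular representations

For a C\*-algebra $A$, let $A^+$ be the algebra obtained by adjoining a new unit. The following notions are those of [20] and [12], in the non-unital form used in [18].

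**2.1. Definition.** A family $\mathcal F$ of representations of $A$ is *sufficient* if $1+a$ is invertible in $A^+$ whenever $a\in A$ and $1+\pi(a)$ is invertible for all $\pi\in\mathcal F$. It is *strictly norming* if for each nonzero $a\in A$ there is $\pi\in\mathcal F$ with $\|\pi(a)\|=\|a\|$.

For unital representations of a unital algebra, sufficiency says that an element is invertible as soon as all of its images are.

**2.2. Proposition** (Roch [20, Theorem 5.7]). *A family is sufficient if and only if it is strictly norming.*

*Proof.* Suppose $\mathcal F$ is sufficient and $\|a\|=1$. As $1-a^*a$ is not invertible, neither is $1-\pi(a^*a)$ for some $\pi\in\mathcal F$. Then $\|\pi(a)\|=1$.

Suppose $\mathcal F$ is strictly norming and $c=1+a$ is not invertible. One of $c^*c$ and $cc^*$, call it $d$, is not invertible. The positive part $b$ of $1-d$ lies in $A$ and has norm one. Choose $\pi\in\mathcal F$ with $\|\pi(b)\|=1$, and extend it unitally to $A^+$. Then $0$ is in the spectrum of $\pi(d)$, so $\pi(c)$ is not invertible. □

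▶ Throughout, $G$ is a locally compact Hausdorff groupoid with unit space $X$, source and range maps $s$ and $r$, and a right Haar system $\{\nu_x\}$. We put $A=C^*_r(G)$.

We refer to [19] for the basic theory. Let $G_x=s^{-1}(x)$, $G^x=r^{-1}(x)$ and $H_x=L^2(G_x,\nu_x)$. The regular representation at $x$ is given by

$$\big(\lambda_x(f)\xi\big)(\gamma)=\int f(\gamma\eta^{-1})\,\xi(\eta)\,d\nu_x(\eta),\qquad f\in C_c(G),\ \xi\in H_x,$$

and $\|a\|=\sup_x\|\lambda_x(a)\|$ for $a\in A$. Thus Exel's property says that $\{\lambda_x\}_{x\in X}$ is sufficient for $A$. (The definition in [8] asks for an *exhaustive* family. Exhaustive families are sufficient, and the two notions agree for separable algebras [18].)

Each $\eta\in G$ gives a unitary $R_\eta:H_{r(\eta)}\to H_{s(\eta)}$, defined by $(R_\eta\xi)(\gamma)=\xi(\gamma\eta^{-1})$, which intertwines $\lambda_{r(\eta)}$ and $\lambda_{s(\eta)}$. For $g\in C_c(G)$, let $g_x\in H_x$ be its restriction to $G_x$. Then

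$$\big(\lambda_x(g^*)\xi\big)(\eta)=\langle \xi,\,R_\eta\, g_{r(\eta)}\rangle,\qquad \xi\in H_x,\ \eta\in G_x. \tag{2.3}$$

A function $k\in C_b(X)$ acts as a multiplier of $A$, and $\lambda_x(k)$ is multiplication by $k\circ r$. Every $a\in A$ is a limit of elements $ka$, with $k\in C_c(X)$ and $0\le k\le1$. Since $r$ and $s$ are open, closures of invariant subsets of $X$ are invariant.

**2.4. Proposition.** *For $a\in A$ and $g\in C_c(G)$, the function $x\mapsto\|\lambda_x(a)g_x\|$ belongs to $C_c(X)$. The function $x\mapsto\|\lambda_x(a)\|$ is lower semicontinuous and constant on orbits.*

*Proof.* The first function vanishes off $s(\operatorname{supp}g)$. For $a\in C_c(G)$ it equals $\|(a*g)_x\|$, which is continuous by the definition of a Haar system. The general case follows by uniform approximation.

The vectors $g_x$ are dense in $H_x$. So, for $t\ge0$, the set $\{x:\|\lambda_x(a)\|>t\}$ is the union over $g$ of the open sets $\{x:\|\lambda_x(a)g_x\|>t\|g_x\|\}$. Constancy on orbits comes from the unitaries $R_\eta$. □

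For a closed invariant set $F\subseteq X$, put $G|_F=s^{-1}(F)$ and $\|a\|_F=\sup_{x\in F}\|\lambda_x(a)\|$, with $\|a\|_\emptyset=0$. There are two ideals $I_F\subseteq J_F$ attached to $F$:

$$I_F=\overline{\{f\in C_c(G): f=0\text{ on }G|_F\}},\qquad J_F=\{a\in A:\|a\|_F=0\}.$$

The first is the canonical copy of $C^*_r(G|_{X\setminus F})$. The quotient $A/J_F$ is $C^*_r(G|_F)$, and its norm is $\|\cdot\|_F$.

**2.5. Definition.** Following [2], $G$ is *inner exact* if $I_F=J_F$ for every closed invariant set $F$. We call $G$ *inner continuous* if (1.3) holds for every $a\in A$ and every downward directed family $\{F_i\}$ of closed invariant sets.

By *amenability* we mean topological amenability, in the following form [4, Proposition 2.2.13]: there is a net $u_i\in C_c(G)$, with $\|(u_i)_x\|\le1$ for all $x$, such that $u_i^**u_i\to1$ uniformly on compact sets. Part (i) below is well known for second-countable groupoids. We prove it to make clear that countability plays no role.

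**2.6. Proposition.**

(i) *If $G$ is amenable, then it is inner exact.*

(ii) *If $G$ is inner exact, then it is inner continuous.*

*Proof.* (i) Put $\varphi_i=u_i^**u_i$. For $\gamma,\eta\in G_x$ we have $\varphi_i(\gamma\eta^{-1})=\langle v_\eta,v_\gamma\rangle$, where $v_\eta=R_\eta(u_i)_{r(\eta)}$. Define a contraction $V:H_x\to L^2(G_x,H_x)$ by $(V\xi)(\eta)=\xi(\eta)v_\eta$. For $f\in C_c(G)$, the pointwise product $\varphi_if$ then satisfies

$$\lambda_x(\varphi_if)=V^*(\lambda_x(f)\otimes1)V.$$

So $f\mapsto\varphi_if$ extends to a contraction $m_i$ of $A$. Uniform convergence with supports in a fixed compact set implies convergence in $A$, and hence $m_i(b)\to b$ for all $b\in A$.

Let $a\in J_F$ and $g,h\in C_c(G)$, and choose $f_n\in C_c(G)$ converging to $a$. By (2.3), the functions $g^**f_n*h$ converge uniformly to

$$w(\eta)=\langle\lambda_{s(\eta)}(a)h_{s(\eta)},\,R_\eta\, g_{r(\eta)}\rangle .$$

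Thus $w$ is continuous, and it vanishes on $G|_F$. It follows that $m_i(g^*ah)=\varphi_iw\in I_F$, so $g^*ah\in I_F$. Therefore $AaA\subseteq I_F$, and $a\in I_F$.

(ii) Let $F=\bigcap_iF_i$, $a\in A$ and $\varepsilon>0$. As $\|a\|_F=\|a+I_F\|$, there is $f\in C_c(G|_{X\setminus F})$ with $\|a-f\|\le\|a\|_F+\varepsilon$. The compact set $s(\operatorname{supp}f)$ misses $F$, so it misses some $F_i$. Then

$$\|a\|_{F_i}=\|a-f\|_{F_i}\le\|a\|_F+\varepsilon.\qquad\square$$

Here is the main result.

**2.7. Theorem.** *Let $G$ be a locally compact Hausdorff groupoid with a Haar system. Suppose that $G$ is inner exact or, more generally, inner continuous. Then, for every $a\in C^*_r(G)$ and every nonempty closed invariant set $E\subseteq X$, there is $x\in E$ such that*

$$\|\lambda_x(a)\|=\|a\|_E.$$

*Consequently $G$ and all of its reductions $G|_E$ have Exel's property.*

*Proof.* We may assume that $\|a\|_E=1$. Consider the closed invariant sets $F\subseteq E$ with $\|a\|_F=1$. By inner continuity, the intersection of a chain of such sets is again such a set. Zorn's lemma provides a minimal one, say $F$, and it is nonempty.

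For $n\geq1$, let

$$V_n=\{x\in F:\|\lambda_x(a)\|>1-1/n\}.$$

By (2.4), $V_n$ is invariant and relatively open in $F$. The supremum of $\|\lambda_x(a)\|$ over $V_n$ is still $1$, so minimality forces $\overline{V_n}=F$.

Being locally compact and Hausdorff, $F$ is a Baire space. Hence some point $x$ lies in every $V_n$, and $\|\lambda_x(a)\|=1$. The last assertion follows from (2.2). □

In applications to Fredholm theory one wants invertibility modulo an ideal $I_F$, as in [5]. For this, inner exactness is precisely what is required.

**2.8. Corollary.** *The following are equivalent:*

(i) *$G$ is inner exact;*

(ii) *for every closed invariant set $F$ and every $a\in A$, the element $1+a$ is invertible modulo $I_F$ if and only if $1+\lambda_x(a)$ is invertible for all $x\in F$.*

*Proof.* By (2.2), condition (ii) says that $\{\lambda_x\}_{x\in F}$ is strictly norming for $A/I_F$. This implies $\|a+I_F\|=\|a\|_F$, so that $I_F=J_F$. Conversely, under (i) we have $A/I_F=A/J_F$, and (2.7) applies. □

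## 3. Converses of the main theorem

We will often normalize elements by functional calculus. If $\theta:[0,\infty)\to[0,1]$ is continuous and non-decreasing, with $\theta(0)=0$, then every \*-homomorphism $\pi$ on $A$ satisfies

$$\big\|\pi\big(\theta(|a|)\big)\big\|=\theta\big(\|\pi(a)\|\big). \tag{3.1}$$

In particular, if $I_F\ne J_F$, there is a positive $a\in J_F$ with $\|a\|=\|a+I_F\|=1$.

The next result is our substitute for second countability.

**3.2. Proposition.** *For each $a\in A$ there is a sequence of compact sets $K_n\subseteq X$ such that $\lambda_x(a)\neq0$ if and only if the orbit of $x$ meets some $K_n$.*

*Proof.* Choose $g_m\in C_c(G)$ converging to $a^*$, and put $\psi_m(y)=\|\lambda_y(a)(g_m)_y\|$. Let the $K_n$ enumerate the sets $\{\psi_m\ge1/l\}$, for $m,l\geq1$. They are compact by (2.4). If the orbit of $x$ meets one of them, then $\lambda_x(a)\ne0$.

Otherwise every $\psi_m$ vanishes on that orbit. For $\xi\in H_x$ and $\eta\in G_x$, formula (2.3) then gives

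$$\big(\lambda_x(g_m^*a^*)\xi\big)(\eta)=\big\langle\xi,\,R_\eta\lambda_{r(\eta)}(a)(g_m)_{r(\eta)}\big\rangle=0.$$

In the limit $\lambda_x(aa^*)=0$, so $\lambda_x(a)=0$. □

Let $T$ be a compact Hausdorff space, viewed as a groupoid of units. Then $C^*_r(G\times T)=C(T,A)$, and the regular representation at $(x,t)$ is $b\mapsto\lambda_x(b(t))$. A closed invariant subset of $X\times T$ is a family of closed invariant subsets of $X$ depending on the parameter $t$. Groupoids built from such families were used by Beckus, Bellissard and De Nittis [6] to study continuity of spectra.

**3.3. Theorem.** *The following are equivalent:*

(i) *$G$ is inner continuous;*

(ii) *$(G\times T)|_Z$ has Exel's property for every compact Hausdorff space $T$ and every closed invariant set $Z\subseteq X\times T$;*

(iii) *the same holds for the single space $T=\mathbb N\cup\{\infty\}$, where $\mathbb N=\{1,2,\dots\}$.*

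*Proof.* (i)⇒(ii). By (2.7), it is enough to show that $G\times T$ is inner continuous. Let $\{Z_i\}$ be a downward directed family of closed invariant sets with intersection $Z$. Let $b\in C(T,A)$ and $\varepsilon>0$.

Fix $t\in T$. For a compact neighborhood $N$ of $t$, let $F_{i,N}$ be the projection of $Z_i\cap(X\times N)$ to $X$. These sets are closed, invariant and downward directed, and their intersection is $\{x:(x,t)\in Z\}$. So $\|b(t)\|_{F_{i,N}}\le\|b\|_Z+\varepsilon$ for some $i$ and $N$. After shrinking $N$, we also have $\|b(t')-b(t)\|\le\varepsilon$ for $t'\in N$. Then

$$\|\lambda_x(b(t'))\|\le\|b\|_Z+2\varepsilon,\qquad\forall\,(x,t')\in Z_i\cap(X\times N).$$

Finitely many such neighborhoods cover $T$. Any $Z_j$ contained in the corresponding finitely many sets $Z_i$ satisfies $\|b\|_{Z_j}\le\|b\|_Z+2\varepsilon$.

(ii)⇒(iii) is trivial.

(iii)⇒(i). Suppose that $\|a\|_F<\inf_i\|a\|_{F_i}$, where $\{F_i\}$ is downward directed with intersection $F$. By (3.1), we may assume that $\|a\|_F=0$ and $\|a\|=\|a\|_{F_i}=1$ for all $i$.

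The compact sets $K_n$ of (3.2) miss $F$. So we can choose members $E_1\supseteq E_2\supseteq\cdots$ of the family $\{F_i\}$ with $E_n\cap K_n=\emptyset$. The invariant set $E_\infty=\bigcap_nE_n$ misses every $K_n$, whence $\|a\|_{E_\infty}=0$.

The set $Z=\bigcup_{n\le\infty}E_n\times\{n\}$ is closed and invariant. Define $b\in C(T,A)$ by $b(n)=(1-1/n)a$ and $b(\infty)=a$. Then $\|b\|_Z=1$, while $\|\lambda_x(b(n))\|<1$ for every $(x,n)\in Z$. By (2.2), this contradicts (iii). □

One cannot replace (ii) by Exel's property for $G$ alone. If $x$ has a dense orbit, then $\lambda_x$ is isometric by (2.4), so $G$ has Exel's property whatever its reductions may be. An example with a bad reduction appears in (4.4).

When no orbit closure properly contains another, as for group bundles, there is a converse without parameters.

**3.4. Theorem.** *Suppose that $G$ is σ-compact and that each orbit closure is a minimal closed invariant set. Then $G$ has Exel's property if and only if it is inner exact.*

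*Proof.* One implication is (2.7). For the other, suppose that $a\in J_F$ and $\|a\|=\|a+I_F\|=1$. By (3.2), the set

$$U=\{x:\lambda_x(a)\ne0\}=\bigcup_nr\big(s^{-1}(K_n)\big)$$

is σ-compact, and it misses $F$. Choose $\psi\in C_0(X)$, with $0\le\psi\le1$, which vanishes on $F$ and is strictly positive on $U$. Put $b=(1-\psi)a$. Since $\psi a\in I_F$, we have $\|b\|=1$.

We show that $\|\lambda_x(b)\|<1$ for every $x$. This is clear for $x\notin U$. For $x\in U$, minimality implies that the orbit closure $E$ of $x$ lies in the open invariant set $U$. Pick $k\in C_c(X)$ with $0\le k\le1$ and $\|a-ka\|\le1/2$. Pick $\delta>0$ with $\psi\ge\delta$ on $E\cap\operatorname{supp}k$. Then $(1-\psi)^2\le1-\delta k^2$ on $E$.

For a unit vector $\xi\in H_x$, put $t=\|\lambda_x(a)\xi\|\le1$. We get

$$\|\lambda_x(b)\xi\|^2\le t^2-\delta\|\lambda_x(ka)\xi\|^2\le t^2-\delta\max(t-\tfrac12,0)^2.$$

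The maximum of the right-hand side over $t\in[0,1]$ is less than $1$. □

## 4. Transformation groupoids and exact groups

By a *$G$-space* we mean a locally compact Hausdorff space $Y$ with a continuous anchor map $p:Y\to X$ and a continuous left action of $G$. The anchor need not be open or onto. The transformation groupoid is

$$G\ltimes Y=\{(\gamma,y):s(\gamma)=p(y)\},$$

where $(\gamma,y)$ has source $y$ and range $\gamma y$. Its source fiber at $y$ is a copy of $G_{p(y)}$, with the measure $\nu_{p(y)}$. When $p$ is proper, pulling back functions defines a \*-homomorphism $p^*:A\to C^*_r(G\ltimes Y)$ with $\lambda_y(p^*a)=\lambda_{p(y)}(a)$.

We need one particular $G$-space, which for a discrete group is the shift on $\{0,1\}^G$. Let $\mathcal C(G)$ be the compact Hausdorff space of closed subsets of $G$, with the Fell topology. This topology is generated by the conditions "$C$ meets $O$", for $O$ open, and "$C$ misses $L$", for $L$ compact. Put

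$$\Omega=\{(x,C)\in X\times\mathcal C(G):C\subseteq G^x\},\qquad \gamma\cdot(s(\gamma),C)=(r(\gamma),\gamma C).$$

The set $\Omega$ is closed in $X\times\mathcal C(G)$, so the anchor $p(x,C)=x$ is proper.

The action is continuous. Indeed, "$\gamma C$ meets $O$" is an open condition by continuity of the multiplication. If $\gamma C$ misses $L$, then $C$ misses the compact set $N^{-1}L$ for some compact neighborhood $N$ of $\gamma$. Then $\gamma'C'$ misses $L$ whenever $\gamma'\in N$ and $C'$ misses $N^{-1}L$.

**4.1. Proposition.** *If $G\ltimes\Omega$ is inner continuous, then $G$ is inner exact.*

*Proof.* Let $F\subseteq X$ be closed and invariant, let $a\in J_F$, and let $k\in C_c(X)$. It suffices to prove that $ka\in I_F$.

Choose $h\in C_c(\Omega)$ which equals $1$ on the compact set $\{(x,C):x\in C\cap\operatorname{supp}k\}$ and vanishes on the closed set $X\times\{\emptyset\}$. Put $b=h\,p^*(ka)$.

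For each open set $V$ whose closure is a compact subset of $X\setminus F$, let

$$Z_V=\{(x,C)\in\Omega:s(C)\cap V=\emptyset\}.$$

These sets are closed, invariant and downward directed. If $y=(x,C)$ lies in all of them, then $s(C)\subseteq F$. So either $x\in F$, or else $C=\emptyset$ and $h$ vanishes on the orbit of $y$. In both cases $\lambda_y(b)=0$. Given $\varepsilon>0$, inner continuity therefore yields $V$ with $\|b\|_{Z_V}\le\varepsilon$.

Choose $e\in C_c(X\setminus F)$ with $0\le e\le1$ and $e=1$ on $V$. For $x\in X$, let

$$y_x=\big(x,\ G^x\setminus s^{-1}(V)\big)\in Z_V.$$

Then $\gamma\, y_{s(\gamma)}=y_{r(\gamma)}$, and $h(y_x)=1$ for $x\in\operatorname{supp}k\setminus V$. It follows that

$$\lambda_x\big((1-e)ka\big)=\lambda_x(1-e)\,\lambda_{y_x}(b),\qquad\forall\,x\in X.$$

Thus $\|ka-eka\|\le\varepsilon$, and $eka\in I_F$. □

**4.2. Theorem.** *The following are equivalent:*

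(i) *$G\ltimes Y$ has Exel's property for every $G$-space $Y$;*

(ii) *$G\ltimes Y$ is inner exact for every $G$-space $Y$.*

*The equivalence persists if both conditions are restricted to spaces with proper anchor.*

*Proof.* (ii)⇒(i) is (2.7). Suppose that $H=G\ltimes Y$ is not inner exact, and form the space $\Omega$ for $H$. By (4.1) and (3.3), there is a closed invariant set $Z\subseteq\Omega\times(\mathbb N\cup\{\infty\})$ such that $H\ltimes Z$ fails Exel's property. The $H$-space $Z$ is a $G$-space, it is proper over $Y$, and $H\ltimes Z=G\ltimes Z$. □

A locally compact group $\Gamma$ is *exact* if reduced crossed products by $\Gamma$ preserve short exact sequences. In that case every $\Gamma\ltimes Y$ is inner exact.

Conversely, let $\Gamma$ be second countable and not exact. Let $Y$ be the spectrum of the algebra of bounded left uniformly continuous functions on $\Gamma$. Brodzki, Cave and Li [7, Theorem A] proved that

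$$0\to C_0(\Gamma)\rtimes_r\Gamma\to C(Y)\rtimes_r\Gamma\to C(Y\setminus\Gamma)\rtimes_r\Gamma\to0$$

is not exact. The discrete case, where $Y=\beta\Gamma$, is due to Roe and Willett [21].

**4.3. Corollary.** *A second-countable locally compact group $\Gamma$ is exact if and only if $\Gamma\ltimes Y$ has Exel's property for every compact metrizable $\Gamma$-space $Y$.*

*Proof.* Necessity follows from (2.7). If $\Gamma$ is not exact, the result just quoted and (4.2) give a compact $\Gamma$-space $Z$ and an element $b\in C^*_r(\Gamma\ltimes Z)$ whose norm is attained at no regular representation.

Write $b$ as the limit of a sequence of finite sums of functions $u\otimes v$, with $u\in C_c(\Gamma)$ and $v\in C(Z)$. The translates of the countably many $v$ involved generate a separable unital subalgebra $C(Y)\subseteq C(Z)$. Let $q:Z\to Y$ be the corresponding equivariant surjection. Then $b=q^*c$ for some $c\in C^*_r(\Gamma\ltimes Y)$, and $\lambda_z(b)=\lambda_{q(z)}(c)$. So the norm of $c$ is not attained either. □

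For a countably infinite discrete group $\Gamma$, a single action is enough, namely that on $\partial\Gamma=\beta\Gamma\setminus\Gamma$.

A bounded operator $b$ on $\ell^2(\Gamma)$ is a *band operator* if its matrix entries $b(g,h)$ vanish for $gh^{-1}$ outside a finite set. Norm limits of band operators are called *band-dominated*. The regular representation at $1\in\Gamma$ identifies $C^*_r(\Gamma\ltimes\beta\Gamma)$ with the band-dominated operators, and $I_{\partial\Gamma}$ with the compact ones. For $\omega\in\partial\Gamma$, the operator $\lambda_\omega(b)$ is the *limit operator*, with entries $\lim_{k\to\omega}b(gk,hk)$.

**4.4. Theorem.** *A countably infinite group $\Gamma$ is exact if and only if, for every band-dominated operator on $\ell^2(\Gamma)$ whose limit operators are all invertible, their inverses are uniformly bounded.*

*Proof.* Necessity is known [22], and also follows from (2.8).

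Suppose $\Gamma$ is not exact. By [21] and (3.1), there is a positive $a\in J_{\partial\Gamma}$ whose norm and essential norm are both $1$. Its diagonal entries tend to zero at infinity. So for each $n\ge1$ there is a finite set $B_n\subseteq\Gamma$ such that $a(g,g)<1/n$ on $B_n$, and the compression $a_n$ of $a$ to $\ell^2(B_n)$ has norm greater than $1-1/n$.

Let $(n_j)$ list every positive integer infinitely often. Let $S_j$ be finite sets containing $1$ and increasing to $\Gamma$. Inductively choose $k_j\in\Gamma$ so that, with $P_j=B_{n_j}k_j$, the sets $S_jP_j$ are pairwise disjoint. Define a positive block-diagonal operator $b$ by

$$b(gk_j,hk_j)=(1-1/n_j)\,a(g,h),\qquad g,h\in B_{n_j},$$

all other entries being zero. This formula is linear and contractive in $a$ and preserves band operators. Hence $b$ is band-dominated.

If $\omega\in\partial\Gamma$ contains $\{k_j:n_j=n\}$, the compression of $\lambda_\omega(b)$ to $\ell^2(B_n)$ is $(1-1/n)a_n$. Therefore $\|b\|_{\partial\Gamma}=1$.

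Now take any $\omega\in\partial\Gamma$ with $\lambda_\omega(b)\neq0$. Some diagonal entry of $\lambda_\omega(b)$ is positive. After translating $\omega$, we may assume that $\lim_{k\to\omega}b(k,k)>1/m$ for some $m$. Then $\omega$ contains $P=\bigcup_{n_j<m}P_j$.

Given a finite $S\subseteq\Gamma$, for all but finitely many $k\in P$ the set $Sk$ meets no block $P_j$ other than the one containing $k$. For such $k$, the compression of $b$ to $\ell^2(Sk)$ has norm at most $1-1/m$. Taking the limit along $\omega$, and then letting $S$ grow, gives $\|\lambda_\omega(b)\|\le1-1/m$.

Thus every limit operator of $1-b$ is invertible, but the norms $(1-\|\lambda_\omega(b)\|)^{-1}$ of the inverses are unbounded. □

## 5. A Lie groupoid without Exel's property

In Voiculescu's example, finite groups converge to a non-amenable group. We imitate this smoothly by letting a compact Lie group degenerate along a free subgroup. The construction is the deformation to the normal cone (see [10]), applied to a subgroup which is not closed.

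▶ In this section $K=SO(3)$, and $\Gamma\subseteq K$ is a free subgroup of rank two, given the discrete topology. The set $S$ consists of its two generators and their inverses.

We identify the Lie algebra $\mathfrak k$ with $\mathbb R^3$, so that $\exp$ is an open embedding on the ball $|v|<\pi$. On the unit circle $\mathbb T$, let $\tau(z)=|z-1|^2/4$. This smooth function takes values in $[0,1]$ and vanishes only at $z=1$.

Let $B$ be the bundle of groups over $\mathbb T$ with $B_z=K$ for $z\ne1$, and

$$B_1=\Gamma\ltimes\mathfrak k,\qquad(g,v)(h,w)=(gh,\ \mathrm{Ad}_{h^{-1}}v+w).$$

For $g\in\Gamma$ and $\tau(z)|v|<\pi$, define $\Phi_g(z,v)\in B_z$ by

$$\Phi_g(z,v)=\begin{cases}g\exp(\tau(z)v),&z\neq1,\\ (g,v),&z=1.\end{cases}$$

**5.1. Proposition.** *The maps $\Phi_g$, together with the product structure on $(\mathbb T\setminus\{1\})\times K$, make $B$ a second-countable Hausdorff Lie groupoid.*

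*Proof.* Over $z\neq1$, each $\Phi_g$ is a diffeomorphism onto an open subset of $(\mathbb T\setminus\{1\})\times K$, and the images of different $\Phi_g$ meet only there. So we obtain a second-countable smooth structure, for which $B\to\mathbb T$ is a submersion.

To check that $B$ is Hausdorff, it is enough to separate two points $(g,v)$ and $(h,w)$ of $B_1$. If $g=h$, they lie in one chart. If $g\ne h$, they are separated by the map $B\to K$ which is the identity on $B_z$ for $z\neq1$ and sends $(g,v)$ to $g$. This map is continuous, since in the chart $\Phi_g$ it reads $g\exp(\tau(z)v)$.

The function $m(t,v,w)=t^{-1}\log(\exp(tv)\exp(tw))$ extends smoothly to a neighborhood of $\{t=0\}$, with $m(0,v,w)=v+w$. Near the fiber over $z=1$ we have

$$\Phi_g(z,v)\,\Phi_h(z,w)=\Phi_{gh}\big(z,\ m(\tau(z),\mathrm{Ad}_{h^{-1}}v,w)\big),$$

$$\Phi_g(z,v)^{-1}=\Phi_{g^{-1}}(z,-\mathrm{Ad}_gv).$$

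The unit section is $z\mapsto\Phi_1(z,0)$. So all the operations are smooth. □

Fix a smooth Haar system $\{\nu_z\}$ on $B$, scaled so that $\nu_1$ is the product of counting measure and Lebesgue measure. Every $B_z$ is unimodular.

**5.2. Proposition.** *There is $f\in C_c^\infty(B)$ such that $\|\lambda_z(f)\|=1$ for $z\ne1$, and $\|\lambda_1(f)\|\le\sqrt3/2$.*

*Proof.* Let $\rho\geq0$ be a smooth function on $\mathfrak k$, supported in the unit ball, with integral one. For $g\in S$, define $f_g\in C_c^\infty(B)$ by $f_g(\Phi_g(z,v))=\rho(v)$, and by zero off this chart. Divide $\sum_{g\in S}f_g$ by its integral along the fibers, which is a smooth positive function of $z$. The result is a function $f\ge0$ with integral one on each fiber.

For $z\ne1$, the group $B_z$ is compact, and the contraction $\lambda_z(f)$ fixes the constant functions. So its norm is one.

Let $L$ be the left regular representation of $B_1$. Since $(g,v)=(g,0)(1,v)$, we have

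$$\lambda_1(f)=\Big(\frac14\sum_{g\in S}L_{(g,0)}\Big)\int_{\mathfrak k}\rho(v)L_{(1,v)}\,dv.$$

The second factor is a contraction. The restriction of $L$ to $\Gamma$ is a multiple of the regular representation, so the first factor has norm $\sqrt3/2$ by Kesten's computation [15]. □

**5.3. Theorem.** *There are a second-countable Hausdorff Lie groupoid $G$, with connected source fibers and a closed connected manifold as unit space, and a function $a\in C_c^\infty(G)$, such that*

$$\|\lambda_x(a)\|<\|a\|_{C^*_r(G)},\qquad\forall\,x\in G^{(0)}.$$

*In particular, $G$ does not have Exel's property.*

*Proof.* Let $M$ be the connected sum of two copies of $S^1\times S^2$, with a Riemannian metric. Its fundamental group is isomorphic to $\Gamma$, which therefore acts on the right on the universal cover $\widetilde M$. View $\Gamma$ inside each $B_z$ by means of the smooth sections $z\mapsto\Phi_g(z,0)$. Define

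$$G=(\widetilde M\times B\times\widetilde M)/(\Gamma\times\Gamma),\qquad(p,\beta,q)\cdot(g,h)=(pg,\ g^{-1}\beta h,\ qh).$$

The action is free and proper, so $G$ is a second-countable Hausdorff manifold. It is a Lie groupoid over $M\times\mathbb T$. For $\beta\in B_z$, the class $[p,\beta,q]$ has range $([p],z)$ and source $([q],z)$, and

$$[p,\beta,q]\,[q,\beta',q']=[p,\beta\beta',q'].$$

The source fiber at $x=([q],z)$ is $(\widetilde M\times B_z)/\Gamma$. It is connected for $z\ne1$ because $K$ is connected, and for $z=1$ because it equals $\widetilde M\times\mathfrak k$. As $\nu_z$ is bi-invariant, its product with the Riemannian volume induces a Haar system on $G$.

Let $O\subseteq\widetilde M$ be a nonempty open set disjoint from its nontrivial translates. Let $u\in C_c^\infty(O)$ be real, with $L^2$-norm one. Then $O\times B\times O$ embeds as an open subset of $G$. With $f$ as in (5.2), put

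$$a[p,\beta,q]=(1-\tau(z))\,u(p)f(\beta)u(q),\qquad p,q\in O,\ \beta\in B_z,$$

and let $a$ vanish elsewhere.

For $x$ over $z$, consider the subspace $L^2(O)\otimes L^2(B_z)$ of $H_x$. The operator $\lambda_x(a)$ vanishes on its orthogonal complement. On the subspace itself it acts as $(1-\tau(z))\,Q\otimes\lambda_z(f)$, where $Q$ is the projection onto $\mathbb Cu$.

So $\|\lambda_x(a)\|$ equals $1-\tau(z)$ for $z\neq1$, and is at most $\sqrt3/2$ for $z=1$. The supremum of these numbers is $1$, and it is not attained. □

## 6. The full C\*-algebra

A groupoid has the *weak containment property* if the canonical map $C^*(G)\to C^*_r(G)$ is injective.

**6.1. Proposition.** *The regular representations are sufficient for $C^*(G)$ if and only if $G$ has both the weak containment property and Exel's property. In particular, they are sufficient for $C^*(G)$ whenever $G$ is inner exact and has the weak containment property.*

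*Proof.* A sufficient family is faithful by (2.2), which gives the first assertion. The second follows from (2.7). □

Willett [23] showed that weak containment does not imply amenability, and Alekseev and Finn-Sell [1] found a principal example. Neither example is inner exact. On the other hand, Kranz [16] proved that weak containment does imply amenability for étale groupoids which are strongly amenable at infinity.

We will enlarge the example of [1] to a minimal groupoid. The procedure is a groupoid analogue of Dadarlat's passage from residually finite-dimensional C\*-algebras to simple ones [9].

▶ In the rest of the paper $X$ is the Cantor set, and $\Pi_k$ is the pair groupoid on $\{1,\dots,k\}$.

**6.2. Definition.** Let $R$ be a second-countable, Hausdorff, principal, étale groupoid with unit space $X$. A *tower* for $R$ is a nonempty clopen invariant set $N\subseteq X$ such that $R|_N\cong W\times\Pi_k$, for some $k$ and some compact space $W$. We call $R$ *admissible* if it has the weak containment property and the union of its towers is dense in $X$.

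A nonempty clopen invariant subset of a tower is again a tower.

The main theorem of [1, Section 2], applied to a free group, provides a second-countable, Hausdorff, principal, étale groupoid $H$ which has the weak containment property and is not amenable. Its unit space is a totally disconnected metrizable compactification of a discrete union of finite orbits.

Let $R_0$ be the product of $H$ with a Cantor set $C$. Its unit space is a Cantor set, which we identify with $X$. Its full and reduced algebras are those of $H$ tensored with the continuous functions on $C$. The products of the finite orbits above with $C$ are towers. So $R_0$ is admissible and not amenable.

**6.3. Proposition.** *Let $R$ be admissible, and let $O\subseteq X$ be open and nonempty. Then $R$ is a clopen subgroupoid of an admissible groupoid $R'$, with the same unit space, all of whose orbits meet $O$.*

*Proof.* Choose a tower $N=W\times\{1,\dots,k\}$ meeting $O$. After renumbering the levels and replacing $W$ by a smaller clopen set, we may assume that $W\times\{1\}\subseteq O$ and that $Y=X\setminus N$ is nonempty.

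Both $W$ and $Y$ are Cantor sets, so we may choose a homeomorphism between them. This identifies $X$ with $Y\times\{1,\dots,k+1\}$, the first $k$ levels forming $N$ and the last being $Y$ itself. Put

$$R'=R|_Y\times\Pi_{k+1}.$$

This groupoid is second countable, Hausdorff, principal and étale, and

$$R=(Y\times\Pi_k)\ \cup\ \big(R|_Y\times\{(k+1,k+1)\}\big)$$

is a clopen subgroupoid of it. Every orbit of $R'$ meets the first level, which lies in $O$.

Since $R$ is the disjoint union of $R|_N$ and $R|_Y$, the latter has the weak containment property. So does $R'$, whose full and reduced algebras are the $(k+1)\times(k+1)$ matrices over those of $R|_Y$.

Finally, if $N'$ is a tower for $R$ which meets $Y$, then $(N'\cap Y)\times\{1,\dots,k+1\}$ is a tower for $R'$. The union of these towers is dense. □

**6.4. Theorem.** *There is a second-countable, Hausdorff, principal, minimal, étale groupoid $G$, with the Cantor set as unit space, which is not amenable and satisfies $C^*(G)=C^*_r(G)$. This groupoid is inner exact, and its regular representations are sufficient for $C^*(G)$.*

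*Proof.* Let $O_1,O_2,\dots$ be a base of nonempty open sets for $X$. By (6.3), there are admissible groupoids $R_0\subseteq R_1\subseteq\cdots$, each clopen in the next, such that every orbit of $R_n$ meets $O_n$.

Let $G=\bigcup_nR_n$, with the inductive limit topology. Each $R_n$ is clopen in $G$. Hence $G$ is a second-countable, Hausdorff, principal, étale groupoid.

Every orbit of $G$ meets every $O_n$, so $G$ is minimal. Its only closed invariant sets are $\emptyset$ and $X$, and so it is inner exact. Amenability passes to closed subgroupoids [4, Proposition 5.1.1], and $R_0$ is not amenable. Thus $G$ is not amenable.

Let $f\in C_c(G)$. Its support lies in some $R_n$. Every representation of $C_c(G)$ restricts to one of $C_c(R_n)$. Moreover, the restriction of $\lambda_x$ contains the regular representation of $R_n$ on $\ell^2((R_n)_x)$. Therefore

$$\|f\|_{C^*(G)}\le\|f\|_{C^*(R_n)}=\|f\|_{C^*_r(R_n)}\le\|f\|_{C^*_r(G)}.$$

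So $C^*(G)=C^*_r(G)$, and the last assertion follows from (6.1). □
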